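\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Example}[Th]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Proper mappings of polyhedral domains]{Sharp boundary extension theorems for proper holomorphic mappings of polyhedral domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32H40, 32H35, 53A60}

\begin{abstract}
Every proper holomorphic mapping between analytic polyhedra in $\C^n$ is shown to extend holomorphically to all boundary points outside a countable union of local complex hypersurfaces. No general position is assumed. For domains of polyhedral type, whose boundaries need not be smooth, we determine exactly which characteristic webs force extension to a dense boundary subset.
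\end{abstract}

\maketitle

\section{Introduction}

\noindent In 1998 Zaitsev \cite[Theorem 1.1]{Z} established the following extension property:

{\em A biholomorphic mapping between analytic polyhedra $D,D'\subset\C^n$ extends biholomorphically across a dense part of $\partial D$, provided that $D$ carries at least $n+1$ characteristic decompositions, any $n$ of which are transversal at a generic point.}

By an {\em analytic polyhedron} we mean a connected component $D\Subset U$ of a set
$$\{z\in U: |g_i(z)|<1,\ i=1,\dots,s\},$$
where the $g_i$ are holomorphic on a domain $U\subset\C^n$. Superfluous inequalities are always discarded. The {\em characteristic decompositions}, which go back to Remmert and Stein \cite{RS}, are the decompositions into the level sets of the $g_i$. A mapping on $D$ {\em extends (bi)holomorphically to} $x\in\partial D$ if, for some neighborhood $V$ of $x$, it agrees on $D\cap V$ with a (bi)holomorphic mapping of $V$.

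Our first result removes the hypothesis on the decompositions, admits proper mappings, and bounds the exceptional set. Call a subset of $\C^n$ {\em thin} if it is covered by countably many locally closed complex submanifolds of dimension less than $n$.

\begin{Th}\label{ap}
Let $f\colon D\to D'$ be a proper holomorphic mapping between arbitrary analytic polyhedra in $\C^n$. Then the set $E$ of points of $\partial D$ to which $f$ does not extend biholomorphically is compact and thin. In particular, $E$ is nowhere dense in $\partial D$, is pluripolar, and has Hausdorff dimension at most $2n-2$.

If $f$ is biholomorphic, there are compact thin sets $E_1\subset\partial D$ and $E_1'\subset\partial D'$ such that $f$ extends to a biholomorphism between neighborhoods of $\ov D\setminus E_1$ and $\ov{D'}\setminus E_1'$.
\end{Th}

Even under the hypotheses of \cite{Z}, the set $E$ may contain an open piece of a complex hypersurface, and it need not lie in any proper analytic subset of a connected neighborhood of $\ov D$ (Example~\ref{sharp}). Thus the dimension bound is attained, and ``thin'' cannot be replaced by ``contained in an analytic hypersurface''.

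We next turn to the wider class of domains introduced in \cite{Z}.

\begin{Def}\label{pt}
Let $g_i\colon U\to\C^{n_i}$, $i=1,\dots,s$, be holomorphic on a domain $U\subset\C^n$, and let $D_i\subset\C^{n_i}$ be open sets whose boundaries contain no germs of analytic sets of positive dimension. A connected component $D\Subset U$ of $\bigcap_i g_i^{-1}(D_i)$ is {\em of polyhedral type} if it is the interior of its closure.
\end{Def}

Again we assume that no $g_i$ can be dropped without changing $D$. Let $G_i$ be the decomposition into level sets of $g_i$, and put $TG_i=\ker dg_i$ where $g_i$ has maximal rank. We write $G_j\subset G_i$ if $TG_j\subset TG_i$ generically, and we identify two decompositions whose tangent spaces agree generically. A {\em web} on $U$ is a family $\G=(G_1,\dots,G_s)$ given by nonconstant holomorphic mappings such that $(g_1,\dots,g_s)$ has generic rank $n$. The {\em characteristic web} of $D$ will consist of all the $G_i$, including those contained in others.

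By \cite[Theorem 1.3]{Z}, a proper mapping sends each $G_i$ {\em into} a characteristic decomposition of the target. When the dimensions of the domains agree, the image can be identified exactly. Primes refer to the data of $D'$.

\begin{Th}\label{inv}
Let $f\colon D\to D'$ be a proper holomorphic mapping between domains of polyhedral type in $\C^n$. For every $i$ there is a nonempty set $J_i\subset\{1,\dots,s'\}$ such that $\gamma_i:=(g'_k)_{k\in J_i}$ satisfies $\ker d(\gamma_i\circ f)=TG_i$ at generic points of $D$.
\end{Th}

For these domains extension requires some hypothesis, as Riemann mappings onto rough planar domains show. The one used in \cite[Theorem 1.4]{Z} is that there are at least
$$N(n)=(n+1)\bigl(n(n-1)/2+1\bigr)$$
decompositions in general position. We show that the following local condition is the only obstruction.

\begin{Def}\label{flex}
A {\em flex of index $i$} of a web $\G$ is a holomorphic vector field $v\not\equiv0$, defined on some connected open set where all $g_j$ have maximal rank, such that
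\begin{enumerate}
\item $v$ preserves every $G_j$, i.e.\ $[X,v]$ is tangent to $G_j$ whenever $X$ is;
\item $v$ is tangent to $G_j$ whenever $G_j\not\subset G_i$.
\end{enumerate}
The web is {\em flexible} if it has a flex of some index, and {\em inflexible} otherwise.
\end{Def}

A rough domain may approach a boundary point from several sides. We therefore say that $f$ {\em continues across} $x\in\partial D$ if there are a neighborhood $V$ of $x$ and a component $V_0$ of $D\cap V$ with $x\in\partial V_0$ such that $f|V_0$ extends to a biholomorphic mapping of $V$. This is the same as biholomorphic extension to $x$ if $D$ is {\em locally connected} at $x$, i.e.\ if $D\cap V$ is connected for arbitrarily small neighborhoods $V$ of $x$.

\begin{Th}\label{main}
Let $\G$ be a web on $U\subset\C^n$. Consider the domains $D\Subset U$ of polyhedral type whose characteristic web is the restriction of $\G$.
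\begin{enumerate}
\item If $\G$ is inflexible, then every proper holomorphic mapping of such a domain onto a domain of polyhedral type in $\C^n$ continues across a dense subset of $\partial D$.
\item If $\G$ is flexible, then some such domain has a biholomorphic mapping onto a domain of polyhedral type which continues across no point of a nonempty open subset of $\partial D$. All $D_j$ and $D'_j$ can be chosen strictly convex.
\end{enumerate}
\end{Th}

If $D$ is locally connected at all boundary points, part (1) gives extension to a dense open subset of $\partial D$. Part (2) concerns a suitable domain with the given web, not every such domain.

The optimal numerical condition follows. Decompositions $G_1,\dots,G_p$ of codimensions $r_1,\dots,r_p$ are called {\em transversal} if generically
$$\codim\bigcap_{j\in J}TG_j=\min\Bigl(n,\sum_{j\in J}r_j\Bigr)\quad\text{for all }J\subset\{1,\dots,p\}.$$
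This is implied by general position in the sense of \cite{Z}.

\begin{Cor}\label{count}
Let $D\subset\C^n$, $n\ge2$, be of polyhedral type. Suppose that its distinct characteristic decompositions of positive dimension are transversal, with codimensions satisfying
\begin{equation}\label{num}
r_1+\dots+r_p-\max_j r_j\ \ge\ n.
\end{equation}
Then every proper holomorphic mapping of $D$ onto a domain of polyhedral type in $\C^n$ continues across a dense subset of $\partial D$. For every tuple in $\{1,\dots,n-1\}^p$ violating \eqref{num} there is a biholomorphic counterexample with decompositions in general position.
\end{Cor}

So the best value in place of $N(n)$ is $n+1$ when only decompositions of positive dimension are counted, and $n+2$ when the decomposition into points is counted too. In \cite[Theorem 1.6]{Z} the value $n+1$ was reached for biholomorphisms in two cases: all codimensions equal to one, or all dimensions equal to one. In the second case \eqref{num} shows that three decompositions suffice for every $n$. Two may suffice for a nonlinear web (Example~\ref{contact}).

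Let us indicate related work and the origin of the methods. Necessary conditions for the existence of proper mappings between polyhedra are given in \cite{RS,Sh}. For smooth real-analytic boundaries, Edigarian \cite{E} has recently proved extension to a neighborhood of the closure. For piecewise smooth boundaries even continuous extension can fail \cite{F2}. The use of normal families along level sets is due to Remmert and Stein and also underlies \cite{Z}. As recalled in \cite{Z}, Fridman \cite{F1} treated certain analytic polyhedra by reduction to the theorems of Carath\'eodory and Schwarz. We carry out a reduction of this kind for all analytic polyhedra by means of Hardt's triviality theorem. For Theorem~\ref{main} we continue the mappings $\gamma_j\circ f$ along level sets which cross the boundary, and then recover $f$ using a theorem of Ritt. Continuation along the leaves of a web under a non-integrability hypothesis appears, in an algebraic setting, in the work of Hwang \cite{Hw}.

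Theorem~\ref{inv} is proved in Section~\ref{s-inv}. Sections~\ref{s-de} and~\ref{s-flex} treat the two halves of Theorem~\ref{main}, and Section~\ref{s-ap} treats analytic polyhedra. The proofs are completed in Section~\ref{s-proofs}.

\section{Notation}

Throughout, $D,D'\subset\C^n$ are of polyhedral type, $f\colon D\to D'$ is proper and holomorphic, and $\Delta$ is the unit disc. Recall that $f$ is a branched covering with finitely many sheets. ``Generic'' means outside a proper analytic subset. By the rank theorem, the condition on $D_i$ gives:
\begin{equation}\label{simple}
\text{a holomorphic mapping of a connected manifold into $\partial D_i$ is constant.}
\end{equation}
The component through $z\in D$ of a fiber of $(g_1,\dots,g_s)$ lies in $D$. It is therefore compact, hence a point, and so the characteristic web is a web in our sense. Analytic polyhedra are of polyhedral type by the maximum principle.

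Let $g$ be a holomorphic mapping on a domain. By Cramer's rule there is a finite set $\X(g)$ of holomorphic vector fields on that domain which annihilate $g$ and generically span $\ker dg$. A {\em flat chart} for $g$ is a coordinate neighborhood $A\times B\ni(t,\zeta)$, where $A$ and $B$ are balls (possibly points), in which $g$ is independent of $\zeta$ and embeds $A$. Flat charts exist at all points of maximal rank. The sets $\{t\}\times B$ are called {\em plaques}.

Images and preimages of thin sets under equidimensional holomorphic mappings of generic rank $n$ are thin. In particular, the critical values of such a mapping form a thin set. A closed thin set has zero $(2n-1)$-dimensional measure and so separates no domain. As $D$ is the interior of $\ov D$, a closed thin subset of $\partial D$ is nowhere dense in $\partial D$.

A {\em window} is a pair $(V,V_0)$, where $V\subset U$ is a connected open set meeting $\partial D$ and $V_0$ is a component of $D\cap V$. Its {\em rim} is $V\cap\partial V_0\subset\partial D$. A {\em subwindow} is a window $(\tilde V,\tilde V_0)$ with $\tilde V\subset V$ and $\tilde V_0\subset V_0$; its rim lies in the original rim. Any connected open set $\tilde V\subset V$ meeting the rim, together with any point of $\tilde V\cap V_0$, determines a subwindow.

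The rim separates $V_0$ from the nonempty set $V\setminus\ov D$, so it lies in no proper analytic subset of $V$. Hence any such subset can be avoided by passing to a subwindow. A window has {\em type $i$} if $g_i$ maps its rim into $\partial D_i$. This property passes to subwindows.

\begin{Lemma}\label{window}
Every window has a subwindow of some type $i$. For every $i$ there is a window of type $i$ of the form $(A\times B,\,W\times B)$, where $A\times B$ is a flat chart for $g_i$ and $W\subset A$ is a domain which is not dense in $A$.
\end{Lemma}

\begin{proof}
A rim is covered by the finitely many closed sets $g_i^{-1}(\partial D_i)$, so one of them contains a nonempty relatively open part of it. This proves the first claim.

Given $i$, let $\hat D$ be the component of $\bigcap_{j\ne i}g_j^{-1}(D_j)$ containing $D$. Since $g_i$ cannot be dropped, $\hat D\ne D$, and $(\hat D,D)$ is a window of type $i$. Pass to a subwindow $(V,V_0)$ with $V=A\times B$ a flat chart. A plaque meeting $V_0$ is mapped by $g_i$ to a point of $D_i$. It therefore misses the rim and lies in $V_0$. Thus $V_0=W\times B$, and $W$ is not dense because $V\not\subset\ov D$.
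\end{proof}

\section{Exact invariance of the characteristic web}\label{s-inv}

To prove Theorem~\ref{inv} we need a substitute for Rad\'o's theorem which controls countably many meromorphic functions at once. Besides Fatou's theorem we use the theorem of Luzin and Privalov: a meromorphic function on $\Delta$ with angular limit $0$ on a set of positive measure vanishes identically (see \cite{CL}).

\begin{Lemma}\label{fatou}
Let $A$ be a ball and $W\subset A$ a domain which is not dense in $A$. On $W$, let countably many bounded holomorphic functions $u_\nu$ be given, and countably many quotients $\psi_\nu\not\equiv0$ of holomorphic functions. Then there are a holomorphic mapping $p\colon\Delta\to W$ and a point $\xi\in\partial\Delta$ at which $p$ has an angular limit in $A\cap\partial W$, every $u_\nu\circ p$ has an angular limit, and no $\psi_\nu\circ p$ has angular limit $0$.
\end{Lemma}

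\begin{proof}
Choose $a\in W$ where no numerator or denominator of a $\psi_\nu$ vanishes, and choose $b\in A\setminus\ov W$. Let $L$ be the complex line through $a$ and $b$. Let $p$ be the universal covering of the component $W_1$ of $W\cap L$ containing $a$. The angular limits $p^*$ exist almost everywhere. Since $p$ is a covering, they lie on the boundary of $W_1$ in $L$, hence in $\partial W$.

Identify $A\cap L$ with $\Delta$ so that $b=0$. Then $1/p$ is bounded, so $|p^*|=1$ almost everywhere would give $|1/p|\le1$, which is absurd. Thus $p^*\in A\cap\partial W$ on a set of positive measure. By the two theorems just quoted, almost every $\xi$ in this set has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
Fix $i$. Let $J$ be the set of all $k$ with $X(g'_k\circ f)\equiv0$ for every $X\in\X(g_i)$. Put $\gamma=(g'_k)_{k\in J}$, a constant mapping if $J$ is empty. Then $TG_i\subset\ker d(\gamma\circ f)$ generically. It suffices to prove equality, which also gives $J\neq\emptyset$.

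Suppose equality fails. Then for some $Y\in\X(\gamma)$ and some scalar component $g$ of $g_i$, the meromorphic function
$$\psi(z):=d_zg\bigl((d_zf)^{-1}Y(f(z))\bigr)$$
is not identically zero on $D$. It is a holomorphic function divided by $\det df$.

We introduce three further kinds of holomorphic functions, none identically zero. Let $\mu$ be a nonzero minor of $d\gamma$ of maximal order, with $\mu=1$ if $\gamma$ is constant. Let $\delta(w)$ be the discriminant of the values of a generic linear function on $f^{-1}(w)$. Then $\delta$ is bounded and holomorphic on $D'$, and $f$ is an unbranched covering over $\{\delta\ne0\}$. Finally, take a window $(A\times B,W\times B)$ of type $i$ from Lemma~\ref{window}. For each $k\notin J$ let $u_k\not\equiv0$ be a first $\zeta$-derivative of a component of $g'_k\circ f$ on $W\times B$.

Choose a countable dense set $Z\subset B$ such that none of
\begin{equation}\label{list}
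\det df,\quad \psi,\quad \mu\circ f,\quad \delta\circ f,\quad u_k\ \ (k\notin J)
\end{equation}
vanishes identically on a slice $W\times\{\zeta\}$ with $\zeta\in Z$. Apply Lemma~\ref{fatou} to the restrictions to these slices, taking the components of $f$ and $\delta\circ f$ as the bounded functions and \eqref{list} as the quotients. Let $t=p(\lambda)$ with $\lambda\to\xi$ nontangentially. Then $t\to t_0\in A\cap\partial W$. By Vitali's theorem $f(t,\cdot)$ converges locally uniformly to a holomorphic mapping $\Phi$, and $\Phi(B)\subset\partial D'$ by properness.

For $k\notin J$ the mapping $g'_k\circ\Phi\colon B\to\ov{D'_k}$ is nonconstant, since $u_k$ does not tend to zero. By \eqref{simple} it takes values in $D'_k$ on a dense open subset of $B$. So we can choose $\zeta_0\in Z$ such that $x':=\Phi(\zeta_0)$ satisfies $g'_k(x')\in D'_k$ for all $k\notin J$. We also have $\mu(x')\ne0$. Moreover there are $\eps>0$ and a sequence $z_m=(t_m,\zeta_0)\to x:=(t_0,\zeta_0)$ with
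\begin{equation}\label{lower}
f(z_m)\to x',\qquad |\delta(f(z_m))|\ge\eps,\qquad |\psi(z_m)|\ge\eps .
\end{equation}

Take a flat chart $A'\times B'$ for $\gamma$ centered at $x'$, so small that $g'_k$ maps it into $D'_k$ for all $k\notin J$. The remaining $g'_k$ are constant on plaques, so every plaque meeting $D'$ lies in $D'$. Write $f(z_m)=(t'_m,\zeta'_m)$. Then $\{t'_m\}\times B'\subset D'$, while $\{0\}\times B'$ misses $D'$.

By \eqref{lower} and Cauchy's estimates, there is a ball $B''\subset B'$ about $0$ such that $\delta$ has no zeros on $\{t'_m\}\times B''$ for large $m$. These sets lift to holomorphic mappings $F_m\colon B''\to D$ with
$$f(F_m(\zeta'))=(t'_m,\zeta'),\qquad F_m(\zeta'_m)=z_m .$$
A subsequence converges to a mapping $F$ with $F(0)=x$. No value of $F$ lies in $D$, because $\{0\}\times B'$ misses $D'$. On a smaller ball about $0$, the $F_m$ with large $m$ take values in a compact part of $A\times B$, and hence in $W\times B$ by connectedness. On that ball $F$ takes values in the rim, so $g_i\circ F$ is constant by \eqref{simple}.

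Since $Y$ is tangent to the plaques, $Y(f(z_m))=(0,\eta_m)$ with $\eta_m$ bounded. Therefore
$$\psi(z_m)=d_{\zeta'_m}(g\circ F_m)(\eta_m)\to0,$$
contradicting \eqref{lower}.
\end{proof}

\section{Differential equations and inflexible webs}\label{s-de}

We say that a mapping on $D$ {\em continues to} a window $(V,V_0)$ if its restriction to $V_0$ extends holomorphically to $V$. It then continues to every subwindow. This section is devoted to the following statement.

\begin{Prop}\label{cont}
If the characteristic web of $D$ has no flex of index $i$, then every window of type $i$ has a subwindow to which $f$ continues.
\end{Prop}

Let the $\gamma_j$ be as in Theorem~\ref{inv}.

\begin{Lemma}\label{cross}
If $G_j\not\subset G_i$, every window of type $i$ has a subwindow to which $\gamma_j\circ f$ continues.
\end{Lemma}

\begin{proof}
Choose $X\in\X(g_j)$ with $Xg_i\not\equiv0$. Pass to a subwindow $(V,V_0)$ such that $V=A\times B$ is a flat chart for $g_j$ and $Xg_i$ has no zeros in $V$. If $V_0$ were a union of plaques, so would be the rim. By \eqref{simple}, $g_i$ would then be constant on a plaque, contrary to $Xg_i\ne0$.

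Hence some plaque $\{t_0\}\times B$ contains both a point $z_0\in V_0$ and a point of the rim. Near $z_0$ we have $\gamma_j\circ f=h(t)$, with $h$ holomorphic on a ball $A_1\subset A$ about $t_0$. The set $A_1\times B$ and the point $z_0$ determine the required subwindow.
\end{proof}

\begin{Lemma}\label{implicit}
Let $(V,V_0)$ be a window and $\Psi(z,w)$ a holomorphic mapping $V\times U'\to\C^n$. Suppose that on $V_0$ we have $\Psi(z,f(z))\equiv0$ and $\det\partial_w\Psi(z,f(z))\not\equiv0$. Then $f$ continues to a subwindow.
\end{Lemma}

\begin{proof}
We may assume that $V$ is a ball. Lemma~\ref{fatou} gives points $z_m\in V_0$ tending to a point $x$ of the rim, such that $f(z_m)\to x'\in\ov{D'}$ and $\det\partial_w\Psi(x,x')\ne0$. Near $(x,x')$ the zero set of $\Psi$ is the graph of a holomorphic mapping $F$ on a ball $\tilde V\ni x$. For large $m$ we have $f=F$ near $z_m$. Take the subwindow determined by $\tilde V$ and such a point $z_m$.
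\end{proof}

To produce $\Psi$ we use Ritt's theorem of zeros \cite[p.~176]{R}. The form below follows from \cite[Theorem 2]{PPR}, applied to the quotient by the differential ideal with $Q$ inverted.

\begin{Th}[Ritt]\label{ritt}
Let $L_1,\dots,L_q$ and $Q$ be polynomials in unknown functions $y_1,\dots,y_n$ and their partial derivatives, with coefficients meromorphic on a domain $\Omega$. Suppose that no power of $Q$ lies in the ideal generated by the $L_\nu$ and all their derivatives. Then on some subdomain of $\Omega$ the system $L_1=\dots=L_q=0$ has a holomorphic solution with $Q\not\equiv0$.
\end{Th}

\begin{proof}[Proof of Proposition~\ref{cont}]
Applying Lemma~\ref{cross} repeatedly, we reach a subwindow $(V,V_0)$ and holomorphic mappings $H_j$ on $V$ such that $f$ satisfies on $V_0$ the finite system
\begin{equation}\label{system}
\begin{aligned}
\gamma_j\circ f-H_j&=0 &&\text{for all $j$ with $G_j\not\subset G_i$},\\
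X(\gamma_j\circ f)&=0 &&\text{for all $j$ and all $X\in\X(g_j)$}.
\end{aligned}
\end{equation}

Let $\M$ be the field of meromorphic functions on $V_0$. Let $\mathcal P$ be the ring of polynomials in vector variables $w_\alpha$, $|\alpha|\ge1$, with coefficients holomorphic in $(z,w)\in V\times U'$, and set $w_0=w$. For $P\in\mathcal P$ let $P[f]\in\M$ be the result of substituting $w_\alpha=\partial^\alpha f$. The total derivatives $\mathrm D^\beta$ act on $\mathcal P$, and $(\mathrm D^\beta P)[f]=\partial^\beta(P[f])$. The linearization
$$L_P(y):=\frac{d}{d\eps}\Big|_{\eps=0}P[f+\eps y]=\sum_\alpha(\partial_{w_\alpha}P)[f]\cdot\partial^\alpha y$$
satisfies $L_{\mathrm D^\beta P}=\partial^\beta L_P$. The scalar equations of \eqref{system} have the form $P_\nu[f]=0$ with $P_\nu\in\mathcal P$.

Consider the vectors $(\partial_w\Psi)[f]\in\M^n$, where $\Psi$ runs over the holomorphic functions on $V\times U'$ with $\Psi[f]=0$. If they span $\M^n$, Lemma~\ref{implicit} finishes the proof. Suppose they do not. We shall construct a flex of index $i$.

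There is $a\in\M^n\setminus\{0\}$ with $(\partial_w\Psi)[f]\cdot a=0$ for all these $\Psi$. Hence
$$\theta(\Psi[f]):=(\partial_w\Psi)[f]\cdot a,\qquad \Psi\in\mathcal O(V\times U'),$$
is a well-defined derivation from a subring of $\M$ to $\M$. It extends to the field of fractions and then, the characteristic being zero, to a derivation $\theta\colon\M\to\M$. We need neither continuity of $\theta$ nor commutation with the partial derivatives. Put $a_\alpha:=\theta(\partial^\alpha f)$, so that $a_0=a$. By the Leibniz rule,
\begin{equation}\label{theta}
\theta(P[f])=\sum_\alpha(\partial_{w_\alpha}P)[f]\cdot a_\alpha\qquad\text{for all }P\in\mathcal P.
\end{equation}

Apply \eqref{theta} to $P=\mathrm D^\beta P_\nu$, for which the left side is zero. It follows that the $\M$-algebra homomorphism $\partial^\alpha y\mapsto a_\alpha$ annihilates every $\partial^\beta L_{P_\nu}$. Choose $k$ such that the $k$th component of $a$ is nonzero. The homomorphism annihilates no power of $y_k$. By Theorem~\ref{ritt}, the equations $L_{P_\nu}(y)=0$ have a holomorphic solution $y\not\equiv0$ on a subdomain of $V_0$.

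Shrink this subdomain so that $df$ is invertible, all $g_j$ have maximal rank, and $\ker d(\gamma_j\circ f)=TG_j$ for all $j$. In terms of $v:=(df)^{-1}y$, the linearized equations read
$$v(\gamma_j\circ f)=0\quad(G_j\not\subset G_i),\qquad X\bigl(v(\gamma_j\circ f)\bigr)=0\quad(X\in\X(g_j),\ \text{all }j).$$
The first group is condition (2) of Definition~\ref{flex}. The second group and \eqref{system} give $[X,v](\gamma_j\circ f)=0$, which is condition (1). So $v$ is a flex of index $i$, a contradiction.
\end{proof}

\begin{Example}\label{contact}
In $\C^3$ let $g_1=(z_1,z_2)$ and $g_2=(z_3,\,z_2-z_1z_3)$. The level curves are tangent to $X_1=\partial_3$ and $X_2=\partial_1+z_3\partial_2$. A flex of index $1$ would have the form $aX_2$, with $[X_1,aX_2]=(X_1a)X_2+a\partial_2$ proportional to $X_1$. This forces $a=0$, and index $2$ is treated in the same way. The web is therefore inflexible, although \eqref{num} fails.
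\end{Example}

\section{Flexible webs}\label{s-flex}

Here we show that every flex produces a mapping which does not extend.

\begin{Prop}\label{counter}
Let $\G$ be a flexible web on $U$. There are domains $D\Subset U$ and $D'$ of polyhedral type, with strictly convex $D_j$ and $D_j'$, and a biholomorphism $f\colon D\to D'$ with the following properties. The characteristic web of $D$ is the restriction of $\G$, the domain $D$ is locally connected at all boundary points, and $f$ extends holomorphically to no point of some nonempty open subset of $\partial D$.
\end{Prop}

\begin{proof}
We may assume that the $G_j$ are distinct. Let $v$ be a flex of index $i$. Place the origin at a generic point of its domain, so that $v(0)\ne0$ and the spaces $E_j=T_0G_j$ are distinct with zero intersection. Put $r_j=\codim E_j$, and let $P_j$ be the orthogonal projection onto $E_j^\perp$.

Near $0$, the decomposition $G_j$ is given by a submersion $\pi_j$ into $E_j^\perp$ with $\pi_j(0)=0$ and $d_0\pi_j=P_j$. The complex flow $\varphi_\tau$ of $v$ preserves $G_j$, so
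$$\pi_j\circ\varphi_\tau=\varphi^j_\tau\circ\pi_j$$
for a local flow $\varphi^j_\tau$. If $G_j\not\subset G_i$, then $\varphi^j_\tau$ is the identity. If $G_j\subset G_i$, then $\pi_i=q_j\circ\pi_j$ for a holomorphic germ $q_j$. Fix also a holomorphic germ $\sigma$ with $v\sigma=1$.

{\em The domain.} Choose unit vectors $e_j\in E_j^\perp$ such that $e_j\in E_k^\perp$ only if $E_j^\perp\subset E_k^\perp$. For $k\ne j$ we then have $|P_ke_j|<1$ or $r_k>r_j$. Put $\rho_j=1+\kappa r_j$. For small $\kappa>0$,
$$|P_j(\rho_je_j)|=\rho_j,\qquad |P_k(\rho_je_j)|<\rho_k\quad(k\ne j).$$
Let $\Omega$ be a ball about $0$ containing the compact set $\{|P_jz|\le\rho_j\text{ for all }j\}$. Dilate the coordinates in the source and in the spaces $E_j^\perp$, so that $\pi_j(z)$ becomes $\pi_j(\eta z)/\eta$. For small $\eta$, all the germs above are defined on balls as large as we please, and $\pi_j$ is $C^1$-close to $P_j$ on $\ov\Omega$. Set
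$$D_j=\{t\in E_j^\perp:|t|<\rho_j\},\qquad D=\{z\in\Omega:\pi_j(z)\in D_j\text{ for all }j\}\Subset\Omega.$$
The radial derivative of $|\pi_j|$ is positive where $|\pi_j|=\rho_j$. Hence $D$ is bounded by a continuous radial graph. It is therefore of polyhedral type and locally connected at all boundary points. Near $\rho_je_j$ the boundary has a nonempty open part $S_j$ on which only the $j$th inequality becomes an equality. So no $\pi_j$ can be dropped, and the characteristic web is the restriction of $\G$.

{\em The mapping.} Take $h\in C^2(\ov{D_i})$ which is holomorphic in $D_i$ and extends holomorphically to no boundary point. Such an $h$ exists by the usual Baire category argument, because $(\rho_i^2-\langle t,b\rangle)^{5/2}$ is singular at any prescribed $b\in\partial D_i$. Extend $h$ to a $C^2$ function on $E_i^\perp$, and define
$$f(z)=\varphi_{\eps h(\pi_i(z))}(z),\qquad
f_j(t)=\begin{cases}\varphi^j_{\eps h(q_j(t))}(t),&G_j\subset G_i,\\ t,&G_j\not\subset G_i.\end{cases}$$
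Then $\pi_j\circ f=f_j\circ\pi_j$, and $f$ is holomorphic on $D$. For small $\eps>0$ these mappings are $C^2$-close to the identity on fixed large balls. They are thus diffeomorphisms onto their images, and each $D'_j:=f_j(D_j)$ is strictly convex. Consequently
$$D':=f(D)=\{w\in f(\Omega):\pi_j(w)\in D'_j\text{ for all }j\}$$
is of polyhedral type.

Finally, $\sigma\circ f-\sigma=\eps\,h\circ\pi_i$. If $f|D$ extended holomorphically to a point $x\in S_i$, restriction to a local section of $\pi_i$ would extend $h|D_i$ holomorphically to $\pi_i(x)$. This is impossible.
\end{proof}

\section{Reflection for analytic polyhedra}\label{s-ap}

In this section $D$ and $D'$ are analytic polyhedra.

\subsection{One variable}

We use the standard finiteness properties of globally subanalytic sets, called {\em definable} below; see \cite[\S4]{DM}. Let $\Gamma\subset\C$ be closed and definable, of dimension at most one. Outside a finite set, $\Gamma$ is a regular real-analytic curve. The number of components of $\{|t-c|<\eps\}\setminus\Gamma$ is bounded independently of $c$ and $\eps$. A definable subset of $\Gamma$ has finite relative boundary.

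The next lemma is a variant of the classical reflection principle. We need the fact that its exceptional set is finite.

\begin{Lemma}\label{reflect}
Let $\Gamma$ be as above. Let $T\subset\C$ be a domain and $I\subset\partial T$ a relatively open set along which $\partial T$ is a regular real-analytic curve with $T$ on one side. Let $h$ be a bounded holomorphic function on $T$ taking each value at most $M$ times, and suppose that all its cluster values at points of $I$ lie in $\Gamma$. Then $h$ extends holomorphically to all but finitely many points of $I$.
\end{Lemma}

\begin{proof}
Straighten $I$ near $t_0\in I$ by a holomorphic coordinate. Let $T_r\subset T$ be the half-disc of small radius $r$ about $t_0$, and $\sigma_r\subset T$ its open semicircle. The set $h(T_r)$ is open, with boundary in $\Gamma\cup h(\sigma_r)$. Therefore:

\smallskip
$(*)$ If a disc $K$ meets $h(T_r)$ and misses $h(\sigma_r)$, then $h(T_r)$ contains a component of $K\setminus\Gamma$.
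\smallskip

The Dirichlet integral of $h$ is finite. By the length--area inequality there are $r_m\to0$ such that the lengths of $h(\sigma_{r_m})$ tend to zero. We may assume that these curves converge to a point $a$. Suppose $h$ has a cluster value $b\ne a$ at $t_0$, and let $K$ be a small disc about $b$. By $(*)$, one of the finitely many components of $K\setminus\Gamma$ lies in $h(T_{r_m})$ for infinitely many $m$. Its points have infinitely many preimages, which is impossible. Thus $h$ extends continuously to $T\cup I$.

Next, $h$ takes each value $c$ only finitely often on $I$. Indeed, let $t_1,\dots,t_q\in I$ be distinct points with $h=c$. The set $\{h=c\}$ is finite in $T$ and has measure zero in $I$ by boundary uniqueness. So there are disjoint half-discs about $t_1,\dots,t_q$ with $h\ne c$ on their closed semicircles. Apply $(*)$ to a small disc $K$ about $c$. It shows that $q$ is at most $M$ times the number of components of $K\setminus\Gamma$, which is bounded.

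Hence, for all but finitely many $t_0\in I$, the set $\Gamma$ is a regular real-analytic curve near $h(t_0)$. At these points Schwarz reflection applies.
\end{proof}

\subsection{Defining functions}

\begin{Prop}\label{levels}
Let $g$ and $g'$ be defining functions of $D$ and $D'$ such that $u:=g'\circ f$ satisfies $du\wedge dg=0$. There is a finite set $C\subset\C$ such that $u$ extends holomorphically to every $x\in\partial D\setminus g^{-1}(C)$ at which $D$ is locally connected.
\end{Prop}

\begin{proof}
The set $D$ and the mapping $g|D$ are definable, and $g$ has finitely many critical values on $\ov D$. We use Hardt's triviality theorem \cite{Ha}, in its definable form and combined with analytic cell decomposition \cite[\S4]{DM}. It gives a finite partition of $\C=\R^2$ into real-analytic cells over each of which $g|D$ is topologically a product, with a fiber having finitely many components. We arrange that the critical values are cells. Let $\Gamma$ be the union of the cells of dimension at most one, and define $\Gamma'$ likewise for $g'|D'$.

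Call a component $Q$ of $D\cap g^{-1}(T)$, where $T$ is an open cell, a {\em sheet}. There are finitely many sheets. Their union is dense in $D$, since $g$ is open. Fix a sheet $Q$ over $T$. For each $t\in T$, the set $Q_t=Q\cap g^{-1}(t)$ is a nonempty connected closed submanifold of $D$ of dimension $n-1$. Hence
$$u=h\circ g\quad\text{on }Q,$$
where $h$ is a bounded nonconstant holomorphic function on $T$. We claim that $h$ extends holomorphically to all but finitely many points of $\partial T$.

Suppose $t'=h(t)\notin\Gamma'$. Then $D'\cap(g')^{-1}(t')$ is a manifold of dimension $n-1$, whose number of components is bounded independently of $t'$. As $f$ is proper and finite, $f(Q_t)$ is one of these components. The $Q_t$ are disjoint and $f$ has finite degree, so the number of preimages of $t'$ under $h$ is bounded. Since $h$ is open, the same bound holds for all values.

Apart from finitely many points, the boundary of the cell $T$ is a regular real-analytic curve with $T$ on one side. Consider the definable set
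$$P=\partial T\cap g(\ov Q\cap D).$$
If $t_0=g(z_0)\in P$ with $z_0\in\ov Q\cap D$, and $t_0$ is not a critical value, then $u=\tilde h\circ g$ near $z_0$ with $\tilde h$ holomorphic near $t_0$. This extends $h$ to all but finitely many points of $P$.

Now let $t_0\in\partial T\setminus P$. We show that all cluster values of $h$ at $t_0$ lie in $\Gamma'$. Otherwise there are $t_m\to t_0$ with $h(t_m)\to t'\notin\Gamma'$. By triviality of $g'$ near $t'$, some compact set $K'\subset D'$ meets every component of every fiber over a neighborhood of $t'$. Then $Q_{t_m}$ meets the compact set $f^{-1}(K')$ for large $m$. Passing to the limit gives $t_0\in P$, a contradiction.

The relative interior $I$ of $\partial T\setminus P$ in $\partial T$ omits only finitely many points of $\partial T\setminus P$. After removing finitely many more points from $I$, we can apply Lemma~\ref{reflect} with $\Gamma'$. This proves the claim.

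Let $C$ be the union of the exceptional sets of all sheets, and let $x$ be as in the statement. Then $x\in\ov Q$ for some sheet $Q$, and the corresponding $h$ extends holomorphically near $g(x)$. Choose a small neighborhood $V$ of $x$ with $D\cap V$ connected. The identity $u=h\circ g$ holds on $Q\cap V$, hence on $D\cap V$.
\end{proof}

\subsection{Local connectedness}

\begin{Lemma}\label{connected}
The boundary points at which an analytic polyhedron is not locally connected form a thin set.
\end{Lemma}

\begin{proof}
For nonempty $J\subset\{1,\dots,s\}$ put $S_J=\{z\in U:|g_j(z)|=1,\ j\in J\}$. For every $J$, discard the points where $(g_j)_{j\in J}$ does not have maximal rank, and the points of $S_J$ near which $S_J$ is thin. By Lindel\"of's theorem the discarded set is thin. Let $x\in\partial D$ be any remaining point. Put $J(x)=\{j:|g_j(x)|=1\}$, and $\ell_j=-\sqrt{-1}\log g_j$ near $x$ for $j\in J(x)$. Near $x$ the defining inequalities read $\im\ell_j>0$, $j\in J(x)$.

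Suppose that all these functions $\im\ell_j$ have positive derivative at $x$ in a common real direction. Then near $x$ the inequalities describe the region above the graph of a continuous function, and $D$ is locally connected at $x$.

Otherwise $0$ lies in the convex hull of their differentials. A complex linear form with zero imaginary part vanishes, so
\begin{equation}\label{convex}
\sum_{j\in J}\lambda_j\,d_x\ell_j=0
\end{equation}
for some nonempty $J\subset J(x)$ and some $\lambda_j>0$. The mapping $\ell=(\ell_j)_{j\in J}$ is a submersion of a neighborhood of $x$ onto a complex submanifold $Y\subset\C^J$. Let $Y^*$ be the image of $Y$ under complex conjugation. As $\ell$ is real on $S_J$, it maps $S_J$ into $Y\cap Y^*$. Since $S_J$ is not thin near $x$, the germs of $Y$ and $Y^*$ at $\ell(x)$ coincide.

Take $z_m\in D$ tending to $x$, and put $y_m=\ell(z_m)$. For large $m$ both $y_m$ and $\ov y_m$ lie in $Y$, and both tend to $\ell(x)$. Hence a subsequence of $\im y_m/|\im y_m|$ converges to a unit vector $e\in T_{\ell(x)}Y$. Its entries are nonnegative, whereas \eqref{convex} gives $\sum\lambda_je_j=0$. So the second case does not occur.
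\end{proof}

\section{Proofs of the main results}\label{s-proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\G$ be inflexible. Every open set meeting $\partial D$ contains a window. By Lemma~\ref{window} and Proposition~\ref{cont}, $f$ continues to a subwindow. The Jacobian of the continuation is not identically zero, so the continuation is biholomorphic on a further subwindow. Then $f$ continues across all points of the rim of that subwindow. This proves (1). Part (2) follows from Proposition~\ref{counter}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{count}]
Let $G_1,\dots,G_p$ be the decompositions of positive dimension. For distinct $i,j\le p$ we have generically
$$\codim(TG_i\cap TG_j)=\min(n,r_i+r_j)>r_j,$$
so $G_j\not\subset G_i$. Nor is $G_j$ contained in the decomposition into points. A flex must therefore be tangent to all but at most one of $G_1,\dots,G_p$. By \eqref{num} and transversality it vanishes. So the web is inflexible and Theorem~\ref{main}(1) applies.

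Suppose \eqref{num} fails. Take generic linear mappings $g_j$ of ranks $r_j$, and add the identity mapping if $\sum r_j<n$. Let $r_i$ be maximal. Then $\bigcap_{j\le p,\,j\ne i}\ker g_j$ contains a nonzero vector, which defines a constant flex of index $i$. Theorem~\ref{main}(2) gives the counterexample. The same vector is a flex if the identity is added in any case. For $p=n$ and all $r_j=1$, this shows the optimality of both values $n+1$ and $n+2$ stated in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ap}]
Number the defining functions so that $(g_1,\dots,g_n)$ has generic rank $n$. For $i\le n$ choose $k(i)\in J_i$ as in Theorem~\ref{inv}, and put $\Lambda=(g'_{k(1)},\dots,g'_{k(n)})$. Each $g'_{k(i)}\circ f$ is nonconstant, and its differential is proportional to $dg_i$. Hence $\Lambda\circ f$ and $\Lambda$ have generic rank $n$. Let $K$ be the thin set of critical values of $\Lambda$ on $U'$.

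By Lemma~\ref{connected} and Proposition~\ref{levels}, there is a thin set $E_0$ such that at every point of $\partial D\setminus E_0$ the domain $D$ is locally connected and $\Lambda\circ f$ extends holomorphically. Cover $\partial D\setminus E_0$ by countably many balls $V_\nu$ meeting $D$ and carrying holomorphic mappings $H_\nu$ with $H_\nu=\Lambda\circ f$ on $D\cap V_\nu$. Each $H_\nu$ has generic rank $n$, so the set
$$\tilde E=E_0\cup\bigcup_\nu\bigl(H_\nu^{-1}(K)\cup\{\det dH_\nu=0\}\bigr)$$
is thin.

Let $x\in(\partial D\cap V_\nu)\setminus\tilde E$. Choose $z_m\to x$ in $D$ with $f(z_m)\to x'$. Then $\Lambda(x')=H_\nu(x)\notin K$, so $\Lambda$ is invertible near $x'$. With this local inverse, $\Lambda^{-1}\circ H_\nu$ is biholomorphic near $x$ and agrees with $f$ near $z_m$ for large $m$. By local connectedness it extends $f$ to $x$. Thus $E\subset\tilde E$ is thin. It is closed by its definition.

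The local extensions can be glued. For $x\in\partial D\setminus E$ choose a ball $B_x$ about $x$ such that $f$ extends to the concentric ball of triple radius. If $B_x$ and $B_y$ meet, the smaller lies in the triple of the larger. The two extensions agree on the smaller ball, because they agree on its intersection with $D$. We obtain a holomorphic extension $F$ of $f$ to a connected open set $\Omega\supset\ov D\setminus E$.

Now let $f$ be biholomorphic, and let $E',F',\Omega'$ be the same objects for $f^{-1}$. The sets
$$E_1=E\cup\bigl(\partial D\cap F^{-1}(E')\bigr),\qquad E'_1=E'\cup\bigl(\partial D'\cap(F')^{-1}(E)\bigr)$$
are compact and thin. The component of $F^{-1}(\Omega')$ containing $D$ contains $\ov D\setminus E_1$. On this component $F'\circ F=\mathrm{id}$, so $F$ is biholomorphic there. This identity and its counterpart for $F\circ F'$ give $F(\ov D\setminus E_1)=\ov{D'}\setminus E'_1$.
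\end{proof}

It remains to give the example announced after Theorem~\ref{ap}.

\begin{Example}\label{sharp}
Let $\alpha=\sqrt2$ and $S=\{0<|z|<1,\ 0<\arg z<\pi/(2\alpha)\}$, and put
$$D=\{(z,w)\in\C^2: z\in S,\ \ov w\in S,\ |zw|<1/2\}.$$
A half-plane has the form $|e^{l}|<1$ with $l$ affine, so $D$ is an analytic polyhedron. Its three characteristic decompositions are given by $z$, $w$ and $zw$, and they are pairwise transversal in $D$.

The mapping $(a,b)=(z^\alpha,w^\alpha)$ takes $D$ biholomorphically onto an analytic polyhedron $P$, on which $a$ lies in the first quadrant and $b$ in the fourth. Hence $\im(a-b-b^2)>0$ on $P$. It follows that
$$f(z,w)=\Bigl(\sqrt{z^\alpha-w^\alpha-w^{2\alpha}},\ w^\alpha\Bigr)$$
maps $D$ biholomorphically onto a component $D'$ of the preimage of $P$ under the proper polynomial mapping $(c,b)\mapsto(c^2+b+b^2,b)$. So $D'$ is an analytic polyhedron.

The second component of $f$ extends holomorphically to no point of $S\times\{0\}$, which is an open subset of a complex line. The first extends to no point of the boundary arc
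$$z=w(1+w^\alpha)^{1/\alpha}=w+\alpha^{-1}w^{1+\alpha}+\cdots,\qquad 0<w<\eps,$$
because the radicand vanishes there with nonzero differential. The exponent $1+\alpha$ is irrational. By Puiseux's theorem, no germ of a complex curve at $0\in\ov D$ contains the germ of this arc. Products with polydiscs give examples in every dimension $n\ge2$.
\end{Example}

\end{document}
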